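# Isomorphic and isometric self-duality of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous construisons un espace de Banach uniformément convexe, isomorphe à son dual, qui n'est isométrique à son dual pour aucune norme équivalente. En dimension finie, un espace presque isométrique à son dual peut être à distance polynomiale de tout espace isométrique à son dual. L'obstruction est la parité d'un indice.

**Abstract.** We construct a uniformly convex Banach space which is isomorphic to its dual, but is not isometric to its dual under any equivalent norm. Its $p$-th power has such a norm exactly when $p$ is even. In finite dimension, a space can be almost isometric to its dual and yet polynomially far from every space isometric to its dual. The obstruction is the parity of an index.

## 1. Introduction and main results

The word *self-dual* has two meanings for a Banach space $V$. It may mean that $V$ is isomorphic to $V^*$, as in [Yan], or that $V$ is isometric to $V^*$, as for the self-conjugate spaces of [SZ, Par]. In the second case we call $V$ *isodual*. Scalars are real or complex, and all maps are linear.

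Do the two notions agree up to renorming? They do for the usual reflexive examples: Hilbert space, the sums $E\oplus E^*$, and the Kalton–Peck space, which carries a symplectic form [KS] and is therefore covered by Theorem 1.3 below. We cannot attribute the general question to a printed source, and we know of no earlier answer. The answer is negative.

**Theorem 1.1** (self-duality without isoduality). *There is a separable uniformly convex Banach space $\mathfrak X$, real or complex, with the following properties.*

1. *$\mathfrak X$ is isomorphic to $\mathfrak X^*$. For every $\varepsilon>0$ it even has an equivalent norm for which it is $(1+\varepsilon)$-isomorphic to its dual.*
2. *$\mathfrak X^p$ has an equivalent isodual norm if and only if $p$ is even. In particular, $\mathfrak X$ has none.*

To state the finite-dimensional version, let $d$ be the Banach–Mazur distance and put
$$\operatorname{sd}(V)=\inf\{d(V,Z)\;;\;Z\text{ isodual}\}\in[1,\infty].$$
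In a fixed dimension, compactness shows that $\operatorname{sd}(V)\to1$ when $d(V,V^*)\to1$. No estimate of this kind is uniform in the dimension.

**Theorem 1.2** (instability of isoduality). *For every sufficiently large $N$ there is a normed space $V$ of dimension $N$, real or complex, such that*
$$d(V,V^*)\le 1+N^{-1/101}\qquad\text{and}\qquad \operatorname{sd}(V)\ge N^{1/101}.$$

We do not determine the best exponents (see Remark 5.1).

There is also a positive result. Suppose that $V$ is reflexive and that $T:V\to V^*$ is an isomorphism. Its transpose $T':V\to V^*$ is defined by $\langle T'x,y\rangle=\langle Ty,x\rangle$, and its *asymmetry* is $R=T'^{-1}T$.

**Theorem 1.3** (criterion for isoduality). *There is an equivalent norm on $V$ making $T$ an isometry if and only if $K=\sup_{r\in\mathbf Z}\|R^r\|$ is finite. In that case $\operatorname{sd}(V)\le K^2\|T\|\,\|T^{-1}\|$.*

The corresponding criterion for Euclidean lattices, where the asymmetry must have finite order, is proved in [Bav, §2.2] by Cartan's fixed point theorem. The operator $\pi$ of §2.1 also appears there. For general norms we obtain the fixed point by Asplund averaging [Asp]; see also [MR].

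**Corollary 1.4.** *The algebra $\mathcal L(\mathfrak X)$ of bounded operators has a linear anti-automorphism, but none of finite order. In particular, it has no linear involution.*

Here is the idea of the construction. We arrange spaces $Y_j$ on a circle of length $2m$, with $m$ odd. Neighbours are almost isometric, and opposite spaces are dual to each other. The dual of $X=\bigoplus_{j\text{ even}}Y_j$ is then $\bigoplus_{j\text{ odd}}Y_j$, so rotation by one step is almost an isometry from $X$ to $X^*$.

The $Y_j$ are chosen so that a bounded operator on $X\oplus X^*$ is close to a scalar band matrix. An invertible band matrix has an integer flow around the circle. We prove that the flow of a duality is *odd*, whereas an operator with bounded powers has flow zero.

Three ingredients come from earlier work. Random spaces with few operators go back to Gluskin [Glu] and were developed by Szarek [Sza] and Mankiewicz [Man]. Gluing them into an $\ell_2$-sum is the method of Bourgain [Bou] and Szarek [Sza] for questions on complex structures; these are the closest precedents for Theorem 1.1. The flow is that of Kitaev [Kit, Appendix C]; see also [GNVW]. We prove the versions of these tools that we need.

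**Contents.** 2. Forms attached to a self-dual space. 3. A loop of spaces with few operators. 4. The parity obstruction. 5. Construction of the examples.

## 2. Forms attached to a self-dual space

In this section $V$ is reflexive.

### 2.1. The asymmetry and its square root

Given an isomorphism $T:V\to V^*$, put $F(x,y)=\langle Tx,y\rangle$. The relation $T'R=T$ gives
$$F(y,Rx)=F(x,y),\qquad\text{hence}\qquad F(Rx,Ry)=F(x,y).\tag{1}$$
The space $V\oplus_2V^*$ carries the symmetric bilinear form
$$\beta\big((x,\xi),(y,\zeta)\big)=\langle\xi,y\rangle+\langle\zeta,x\rangle .$$

**Lemma 2.1.** *If $\operatorname{sd}(V)<D$, there is an invertible operator $\pi$ on $V\oplus_2V^*$ which exchanges $V$ and $V^*$, preserves $\beta$, and satisfies $\|\pi^r\|\le D$ for all $r\in\mathbf Z$.*

*Proof.* A multiple of an isodual norm is isodual. So $V$ has an isodual norm $\nu$ with $D^{-1/2}\|\cdot\|\le\nu\le D^{1/2}\|\cdot\|$. The dual norm $\nu^*$ satisfies the same inequalities on $V^*$. Let $T:(V,\nu)\to(V^*,\nu^*)$ be a surjective isometry, and put
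$$\pi(x,\xi)=(T'^{-1}\xi,\;Tx).$$
Since $\langle Ty,T'^{-1}\xi\rangle=\langle\xi,y\rangle$, this operator preserves $\beta$. It is an isometry for $\nu\oplus_2\nu^*$, which gives the bound on its powers. ∎

### 2.2. Proof of the criterion

If $T$ is an isometry for an equivalent norm, then so are $T'$ and $R$. Hence $K<\infty$.

Conversely, suppose that $K<\infty$. Rescaling $T$ changes neither $R$ nor the conclusion, so assume $\|T\|=1$. For an equivalent norm $\nu$, put
$$\nu^\flat(x)=\nu^*(Tx)=\sup_{\nu(y)\le1}|F(x,y)|.$$
We seek a fixed point of $\flat$. This operation reverses order, and (1) gives $\nu^{\flat\flat}(x)=\nu(Rx)$. It also preserves $R$-invariance, again by (1). Thus it is an involution on the $R$-invariant equivalent norms.

Define such norms by
$$\nu_0(x)=\sup_r\|R^rx\|,\qquad \nu_{i+1}=\tfrac12(\nu_i+\nu_i^\flat).$$
At the start we have
$$(K\|T^{-1}\|)^{-1}\|\cdot\|\le\nu_0^\flat\le\|\cdot\|\le\nu_0\le K\|\cdot\|.\tag{2}$$
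The number $|F(x,y)|$ is bounded by both $\nu_i^\flat(x)\nu_i(y)$ and $\nu_i(x)\nu_i^\flat(y)$. It is therefore bounded by their geometric mean, and hence by $\nu_{i+1}(x)\nu_{i+1}(y)$. This says that $\nu_{i+1}^\flat\le\nu_{i+1}$. By induction,
$$\nu_i^\flat\le\nu_{i+1}^\flat\le\nu_{i+1}\le\nu_i,\qquad \nu_{i+1}-\nu_{i+1}^\flat\le\tfrac12(\nu_i-\nu_i^\flat).$$
The two sequences have a common limit $\nu$. Both $\nu$ and $\nu^\flat$ lie between $\nu_i^\flat$ and $\nu_i$ for every $i$, so $\nu=\nu^\flat$. The bound on $\operatorname{sd}(V)$ follows from (2). This proves Theorem 1.3. ∎

## 3. A loop of spaces with few operators

We use the bilinear pairing $\langle x,y\rangle=\sum x_iy_i$ on $\mathbf C^n$, and write $|x|$ for the Euclidean norm. For an $n\times n$ matrix $A$, let $\|A\|_{\rm op}$ be its Euclidean operator norm, and put
$$\tau(A)=\frac1n\operatorname{Tr}A,\qquad \|A\|_2^2=\frac1n\sum_{i,l}|A_{il}|^2.$$
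Then $|\tau(A)|\le\|A\|_2$ and $|\tau(AB)|\le\|A\|_2\|B\|_2$. From now on $n$ exceeds a sufficiently large absolute constant, and
$$h=n^{1/9},\qquad \rho=\tfrac12h^{-4}.$$

### 3.1. Random unit vectors

**Lemma 3.1.** *There are disjoint sets $S_a$ $(a\in\mathbf Z/18)$, each consisting of $n^{10}$ unit vectors of $\mathbf R^n$, whose union $S$ has the following properties.*

a) *$|\langle s,s'\rangle|\le\rho$ for distinct $s,s'\in S$.*

b) *For every complex matrix $A$, all but at most $2n^3$ vectors $s\in S$ satisfy*
$$|\langle As,s'\rangle|\le\rho\|A\|_{\rm op}\quad\text{for all }s'\in S\setminus\{s\}.$$

c) *The mean over each $S_a$ of any monomial of degree $2$ or $4$ is within $n^{-4}$ of its mean over the sphere.*

*Proof.* Choose the vectors independently and uniformly. We use the spherical cap estimate $\mathbf P(|\langle s,v\rangle|>t)\le2e^{-nt^2/2}$ for real $v$ with $|v|\le1$. Since $n\rho^2=n^{1/9}/4$, property a) holds with probability tending to $1$. The same is true of c), because Hoeffding's inequality bounds the failure probability for each monomial and each $a$ by $2e^{-n^2/2}$.

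For b), take a $\rho/2$-net in the unit ball of $\|\cdot\|_{\rm op}$, of cardinality at most $(1+4/\rho)^{2n^2}\le e^{n^3}$. If b) fails, there are a matrix $A$ in the net and more than $2n^3$ vectors $s$, each with a partner $g(s)\ne s$ such that $|\langle As,g(s)\rangle|>\rho/2$.

The cycles of the partial map $g$ are disjoint and have length at least two. Remove from its domain one vector in each cycle. Among the remaining vectors we can choose and order $s_1,\dots,s_k$, with $k=n^3$, so that $g(s_i)\notin\{s_i,\dots,s_k\}$ for every $i$.

Fix $A$ and the labels of the $s_i$ and $g(s_i)$. Condition on all vectors other than $s_i,\dots,s_k$. This determines $g(s_i)$ and the first $i-1$ events. Separating real and imaginary parts, the $i$-th event has conditional probability at most $4e^{-n\rho^2/16}$. Thus b) fails with probability at most
$$\Big(e\,(18n^{10})^2\cdot4e^{-n^{1/9}/64}\Big)^{n^3},$$
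which tends to $0$. ∎

Fix such sets, and write $\mathbf E_a$ for the mean over $s\in S_a$.

**Lemma 3.2.** *For every matrix $A$ and every $a$,*
$$\|A\|_2^2\le2\,\mathbf E_a|As|^2,\tag{3}$$
$$\|A-\tau(A)I\|_2^2\le2\,\mathbf E_a\big|As-\langle As,s\rangle s\big|^2.\tag{4}$$

*Proof.* By c), the matrix $\mathbf E_a\,ss^{\mathsf T}$ is within $n^{-3}$ of $I/n$ in operator norm. Hence $\mathbf E_a|As|^2\ge(1-n^{-2})\|A\|_2^2$, which gives (3).

Neither side of (4) changes when a scalar is added to $A$, so assume $\tau(A)=0$. The spherical mean of $|\langle As,s\rangle|^2$ is then
$$\frac{\operatorname{Tr}(A\bar A^{\mathsf T})+\operatorname{Tr}(A\bar A)}{n(n+2)}\le\frac2n\|A\|_2^2.$$
Its mean over $S_a$ differs from this by at most $n^{-4}(\sum|A_{il}|)^2\le\|A\|_2^2/n$. Subtracting from $\mathbf E_a|As|^2$ gives (4). ∎

### 3.2. Construction of the loop

For $J\subset\mathbf Z/18$, define a norm by
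$$q_J(y)=\max\Big(|y|,\ h\max_{b\in J,\ s\in S_b}|\langle y,s\rangle|\Big)\le h|y|,$$
and write $q_a=q_{\{a-1,a,a+1\}}$.

Let $\ell\ge3$ be odd, and put $m=9\ell$ and $M=2m$. Divide $\mathbf Z/M$ into 18 consecutive zones by setting $a(j)=\lceil j/\ell\rceil\in\mathbf Z/18$. Two indices are *close* if their zones are equal or adjacent.

**Definition 3.3.** Let $1/h\le\eta\le1$. A *loop with parameters $(n,\ell,\eta)$* is a family of norms $\|\cdot\|_j$ $(j\in\mathbf Z/M)$ on $\mathbf R^n$, or on $\mathbf C^n$, such that

- (L1) $\|\cdot\|_{j+m}=\|\cdot\|_j^*$;
- (L2) $\|s\|_j\le\eta$ for $s\in S_{a(j)}$;
- (L3) $\|\cdot\|_j^*\le q_{a(j)}$.

We denote the corresponding spaces by $Y_j$. The *space of the loop* is $X=\big(\bigoplus_{j\text{ even}}Y_j\big)_2$.

Since $m$ is odd, (L1) identifies $X^*$ with $\big(\bigoplus_{j\text{ odd}}Y_j\big)_2$.

**Proposition 3.4.** *Let $0<\vartheta\le1$. Over either field there is a loop with parameters $(n,\ell,h^{-\vartheta})$ and the following properties.*

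a) *There is an isomorphism $T:X\to X^*$ with $\|T\|,\|T^{-1}\|\le h^{4/(\ell-1)}$.*

b) *Every $Y_j$ satisfies*
$$\|x+y\|^2+\|x-y\|^2\le2^{1+\vartheta}\big(\|x\|^2+\|y\|^2\big).\tag{5}$$

c) *If $\vartheta\le1/2$, then $\|\frac{x+y}2\|^4+\|\frac{x-y}2\|^4\le1$ for all $x,y$ in the unit ball of $Y_j$.*

*Proof.* We first work on $\mathbf C^n$. Let $\mathcal N_a$ be the set of conjugation-invariant norms $\nu$ such that
$$\nu\le1/h\ \text{ on }S_a,\qquad \nu\le q_{a+9},\qquad \nu^*\le1/h\ \text{ on }S_{a+9},\qquad \nu^*\le q_a.$$
Duality exchanges $\mathcal N_a$ and $\mathcal N_{a+9}$. Every norm in $\mathcal N_a$ lies between $h^{-1}|\cdot|$ and $h|\cdot|$.

Let $\mu_a$ be the norm whose unit ball is the absolutely convex hull of
$$hS_a\ \cup\ hS_{a+1}\ \cup\ \{q_{\{a+9,a+10\}}\le1\}.$$
By construction, $\mu_a\le1/h$ on $S_a\cup S_{a+1}$, while $\mu_a\le q_{\{a+9,a+10\}}$ and $\mu_a^*\le q_{\{a,a+1\}}$. On $S_{a+9}\cup S_{a+10}$, Lemma 3.1 a) gives $\mu_a^*\le\max(h\rho,1/h)=1/h$. Therefore $\mu_a\in\mathcal N_a\cap\mathcal N_{a+1}$.

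Any two norms $\nu,\nu'\in\mathcal N_a$ can be joined inside $\mathcal N_a$ in $\ell$ steps, each changing the norm by a factor at most $h^{4/(\ell-1)}$. To do so, follow $\max(\nu,t\nu')$ as $t$ increases geometrically from $h^{-2}$ to $1$ in $(\ell-1)/2$ steps. Make one idle step, and then follow $\max(t\nu,\nu')$ as $t$ returns to $h^{-2}$. All these norms are at most $\max(\nu,\nu')$ and at least one of $\nu,\nu'$, so they belong to $\mathcal N_a$.

Join in this way the successive norms
$$\mu_0,\ \mu_1,\ \dots,\ \mu_8,\ \mu_0^*$$
inside $\mathcal N_1,\dots,\mathcal N_9$ respectively. This gives norms $\nu_0,\dots,\nu_m$ with $\nu_m=\nu_0^*$. Extend the family by $\nu_{j+m}=\nu_j^*$. Then $\nu_j\in\mathcal N_{a(j)}$ for all $j\in\mathbf Z/M$, and the bound on successive ratios holds around the whole circle.

Now let $\|\cdot\|_j=[\,|\cdot|,\nu_j]_\vartheta$ be the complex interpolation norm, equal to $\nu_j$ if $\vartheta=1$. We use the following standard facts in finite dimension [BL, Chapters 4 and 5]. Interpolation commutes isometrically with duality and with finite $\ell_p$-sums, the number $1/p$ being interpolated linearly. Moreover, the interpolated norm of a vector or an operator is at most the weighted geometric mean of its two endpoint norms.

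These facts give (L1), (L2) and (L3), and preserve the bound on successive ratios. The shift $(Tx)_{j+1}=x_j$ proves a).

The map $(x,y)\mapsto(x+y,x-y)$ has norm $\sqrt2$ on the $\ell_2$-square of a Hilbert space, and norm at most $2$ on that of any space. Interpolation gives b).

Half of this map is a contraction from the $\ell_\infty$-square to the $\ell_2$-square of a Hilbert space. It is also a contraction on the $\ell_\infty$-square of any space. Interpolation gives c) with exponent $2/(1-\vartheta)\le4$, and hence with exponent $4$.

Finally, all these norms are conjugation-invariant, so taking real parts is a contraction. Restriction to $\mathbf R^n$ therefore commutes with duality, and gives the real case. ∎

### 3.3. Operators between the spaces of a loop

For an operator $A:Y_k\to Y_j$, put $\sigma(A)=\tau(A)$ if $j$ and $k$ are close, and $\sigma(A)=0$ otherwise.

**Proposition 3.5** (operators are almost scalar). *In any loop with parameters $(n,\ell,\eta)$, an operator $A:Y_k\to Y_j$ of norm at most $1$ satisfies*
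$$\|A\|_{\rm op}\le h^2,\qquad|\sigma(A)|\le2,\qquad\|A-\sigma(A)I\|_2\le2\eta.$$

*Proof.* By (L1) and (L3),
$$|\langle Ax,y\rangle|\le\|x\|_k\|y\|_j^*\le q_{a(k)+9}(x)\,q_{a(j)}(y).$$
This gives the first bound.

Choose a zone $b$ at distance at least $2$ from both $a(k)+9$ and $a(j)$. Since $h\rho\le1$, both norms on the right equal $1$ on $S_b$. Thus $|\mathbf E_b\langle As,s\rangle|\le1$. By Lemma 3.1 c), this mean is within $n^{-4}\sum|A_{il}|\le n^{-2}h^2\le1$ of $\tau(A)$. This gives the second bound.

Now let $s\in S_{a(k)}$. By (L2) and (L3),
$$|\langle As,y\rangle|\le\eta\,q_{a(j)}(y)\quad\text{for all }y.\tag{6}$$
In particular $|As|\le\eta h$. Put
$$z_s=\begin{cases}As-\langle As,s\rangle s&\text{if }j,k\text{ are close},\\ As&\text{otherwise.}\end{cases}$$
In both cases $|z_s|^2=\langle As,\bar z_s\rangle$ and $|z_s|\le\eta h$.

Suppose that $s$ is not exceptional in Lemma 3.1 b). Then $|\langle z_s,s'\rangle|\le2h^2\rho$ for every $s'\ne s$ in $S$. The vector $s$ itself contributes nothing to $q_{a(j)}(\bar z_s)$: in the first case $\langle z_s,s\rangle=0$, and in the second $s$ does not occur in the definition of $q_{a(j)}$. Taking $y=\bar z_s$ in (6), we get
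$$|z_s|^2\le\eta\max(|z_s|,2h^3\rho).$$
Since $2h^3\rho=1/h\le\eta$, it follows that $|z_s|\le\eta$.

Including the exceptional vectors, we obtain
$$\mathbf E_{a(k)}|z_s|^2\le\eta^2+2n^{-7}h^2\eta^2\le2\eta^2.$$
The third bound follows from (4) in the first case and from (3) in the second. ∎

## 4. The parity obstruction

### 4.1. The flow of a band matrix

In this subsection $m$ is any odd integer, $M=2m$, and $w\ge1$ is an integer with $M>8w$. For $j,k\in\mathbf Z/M$, let $\Delta(j,k)$ be the representative of $j-k$ in $(-m,m]$. A matrix $u$ indexed by $\mathbf Z/M$ is *banded* if $u_{jk}=0$ whenever $|\Delta(j,k)|>w$.

We use the norm $|u|_1=\sum|u_{jk}|$. It is submultiplicative, and it does not increase under multiplication by a diagonal projection. It dominates the trace norm, and hence, by Weyl's inequality, the sum of the moduli of the eigenvalues.

**Proposition 4.1.** *Let $(u_r)_{r\in\mathbf Z}$ be banded matrices with*
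$$u_0=I,\qquad|u_r|_1\le\Lambda,\qquad|u_ru_s-u_{r+s}|_1\le\gamma\qquad(r,s\in\mathbf Z).$$
*Suppose that $u=u_1$ and $v=u_{-1}$ satisfy*
$$u_{jk}=0\ \text{ when }j-k\text{ is even},\qquad v_{kj}=u_{j+m,\,k+m}.\tag{7}$$
*Then $\gamma\Lambda^2\ge1/9$.*

*Proof.* Put $\delta(t)_{jk}=\Delta(j,k)t_{jk}/M$. Then $|\delta(t)|_1\le|t|_1/2$ for every matrix $t$. For banded $t,t'$ we have $\delta(tt')=\delta(t)t'+t\,\delta(t')$, since $2w<m$. Define the flow by
$$\Phi(r)=\operatorname{Tr}\big(\delta(u_r)u_{-r}\big).$$

*Step 1: the flow is almost zero.* Up to an error $\gamma\Lambda/2$, the number $\Phi(r+1)$ equals
$$\operatorname{Tr}\big(\delta(u_ru_1)u_{-r-1}\big)=\operatorname{Tr}\big(\delta(u_r)u_1u_{-r-1}\big)+\operatorname{Tr}\big(\delta(u_1)u_{-r-1}u_r\big).$$
The two terms are within $\gamma\Lambda/2$ of $\Phi(r)$ and $\Phi(1)$ respectively. The sequence $\Phi(r)$ is bounded. Summing over $r$ and passing to the limit in the average, we find
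$$|\Phi(1)|\le\tfrac32\gamma\Lambda.\tag{8}$$

*Step 2: the flow through one edge.* Put $J_{jk}=u_{jk}v_{kj}$. By (7), $J_{j+m,k+m}=J_{jk}$. As $m$ is odd, the even and odd values of $k$ contribute equally to $\Phi(1)$. Thus
$$\Phi(1)=\frac2M\sum_{k\text{ even}}\sum_j\Delta(j,k)J_{jk}.$$
For $|\Delta(j,k)|\le w$, let $\epsilon_c(j,k)\in\{0,\pm1\}$ be the signed number of times the short arc from $k$ to $j$ crosses the edge $(c,c+1)$. Then
$$\sum_c\epsilon_c(j,k)=\Delta(j,k),\qquad\epsilon_c(j,k)-\epsilon_{c-1}(j,k)=\mathbf 1_{k=c}-\mathbf 1_{j=c}.$$
Set $\varphi_c=\sum_{k\text{ even}}\sum_j\epsilon_c(j,k)J_{jk}$. The first identity gives $\Phi(1)=\frac2M\sum_c\varphi_c$. The second gives
$$\varphi_c-\varphi_{c-1}=\begin{cases}(vu)_{cc}&c\text{ even},\\-(uv)_{cc}&c\text{ odd}.\end{cases}$$
Both $|uv-I|_1$ and $|vu-I|_1$ are at most $\gamma$. Hence $\varphi_c$ is within $2\gamma$ of $\varphi_0$ for even $c$, and of $\varphi_0-1$ for odd $c$. Consequently
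$$|\Phi(1)-(2\varphi_0-1)|\le4\gamma.\tag{9}$$

*Step 3: $\varphi_0$ is almost an integer.* The interval $[-4w,4w]$ embeds in $\mathbf Z/M$. Let $e$ be the diagonal projection on the even indices of $[-4w,0]$, and let $\chi$ be the diagonal projection on $[-2w,2w]$. Put $g=uev$ and $f=\chi g\chi$. Then
$$|g|_1\le\Lambda^2,\qquad|g^2-g|_1=|ue(vu-I)ev|_1\le\Lambda^2\gamma.$$

Consider an entry $g_{ij}$ with $i\in[-2w,2w]$ and $j\notin[-2w,2w]$. It vanishes unless $i$ is odd and $j\in[-4w,-2w)$. In that case every $k$ with $u_{ik}v_{kj}\ne0$ is even and lies in $[-3w,-w)$, so $g_{ij}=(uv)_{ij}$. These are off-diagonal entries of $uv$. Therefore $|\chi g(I-\chi)|_1\le\gamma$, and
$$|f^2-f|_1=\big|\chi(g^2-g)\chi-\chi g(I-\chi)g\chi\big|_1\le2\Lambda^2\gamma.$$
Every complex number $\lambda$ is within $2|\lambda^2-\lambda|$ of $\{0,1\}$. Summing over the eigenvalues of $f$ gives
$$\operatorname{dist}(\operatorname{Tr}f,\mathbf Z)\le4\Lambda^2\gamma.$$

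For $|\Delta(j,k)|\le w$ we have
$$\mathbf 1_{j\in[-2w,2w]}\,\mathbf 1_{k\in[-4w,0]}=\mathbf 1_{j\in[-2w,0]}+\epsilon_0(j,k),$$
as one checks separately for $j\in[-2w,0]$, for $j\in[1,2w]$ and for the remaining $j$. Multiply by $J_{jk}$ and sum over all $j$ and all even $k$. The result is
$$\operatorname{Tr}f=\sum_{j\in[-2w,0]\text{ odd}}(uv)_{jj}+\varphi_0 .$$
The sum on the right is within $\gamma$ of the integer $w$. Thus
$$\operatorname{dist}(\varphi_0,\mathbf Z)\le(4\Lambda^2+1)\gamma.\tag{10}$$

*Conclusion.* By (9) and (10), $\Phi(1)$ is within $(8\Lambda^2+6)\gamma$ of an odd integer. Comparing with (8), and using $\Lambda\ge|I|_1=M\ge10$, we obtain
$$1\le\big(8\Lambda^2+\tfrac32\Lambda+6\big)\gamma\le9\Lambda^2\gamma.\qquad∎$$

### 4.2. Distance to the isodual spaces

The next statement allows two extra summands. In §5.2 they will be the earlier and the later terms of an infinite sum.

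**Theorem 4.2.** *Let $X$ be the space of a loop with parameters $(n,\ell,\eta)$, and let $M=18\ell$. Let $G$ be a normed space of dimension at most $\sqrt n$. Let $H$ be a reflexive space such that every subspace of $H\oplus_2H^*$ of dimension at most $n$ is $2$-isomorphic to a Hilbert space. Then*
$$\operatorname{sd}(X\oplus_2G\oplus_2H)\ge(468\,M^7\eta)^{-1/4}.$$

*Proof.* Put $V=X\oplus_2G\oplus_2H$. The space $W=V\oplus_2V^*$ is the $\ell_2$-sum of all the $Y_j$, of $G\oplus_2G^*$ and of $H\oplus_2H^*$. For an operator $P$ on $W$, let $P_{jk}:Y_k\to Y_j$ be its blocks, and let $\sigma(P)$ be the $M\times M$ matrix with entries $\sigma(P_{jk})$. This matrix is banded for $w=2\ell$, and $M>8w$. We claim that
$$|\sigma(P)|_1\le2M^2\|P\|,\qquad|\sigma(PQ)-\sigma(P)\sigma(Q)|_1\le13M^3\eta\,\|P\|\,\|Q\|.\tag{11}$$

The first inequality follows from Proposition 3.5. For the second, assume $\|P\|=\|Q\|=1$ and write
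$$(PQ)_{jk}=\sum_iP_{ji}Q_{ik}+A_G+A_H,$$
where $A_G$ and $A_H$ are the terms passing through $G\oplus G^*$ and $H\oplus H^*$. We estimate the normalized traces of the three kinds of terms.

By Proposition 3.5, each $P_{ji}$ and $Q_{ik}$ is a scalar of modulus at most $2$, plus a remainder of $\|\cdot\|_2$-norm at most $2\eta$. Hence
$$|\tau(P_{ji}Q_{ik})-\sigma(P_{ji})\sigma(Q_{ik})|\le8\eta+4\eta^2\le12\eta.$$

The operator $A_G$ has rank at most $2\sqrt n$, and $\|A_G\|_{\rm op}\le h^2$. Hence $|\tau(A_G)|\le2h^2n^{-1/2}\le1/h\le\eta$.

The operator $A_H$ factors by contractions through a subspace of $H\oplus_2H^*$ of dimension at most $n$. So $A_H=BC$, with $\|C:Y_k\to\ell_2^n\|\le1$ and $\|B:\ell_2^n\to Y_j\|\le2$. By (L2) and (3), $\|C\|_2\le\sqrt2\,\eta$. The same argument applied to $B^{\mathsf T}:Y_{j+m}\to\ell_2^n$ gives $\|B\|_2\le2\sqrt2\,\eta$. Hence $|\tau(A_H)|\le4\eta$.

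Finally, $\sigma((PQ)_{jk})$ is within $2\eta$ of $\tau((PQ)_{jk})$. Each entry of $\sigma(PQ)-\sigma(P)\sigma(Q)$ thus has modulus at most $(12M+7)\eta\le13M\eta$. This proves (11).

Now suppose that $\operatorname{sd}(V)<D$. Take $\pi$ as in Lemma 2.1, and put $u_r=\sigma(\pi^r)$. Since $\pi$ exchanges $V$ and $V^*$, the block $\pi_{jk}$ vanishes when $j-k$ is even. The form $\beta$ pairs $Y_j$ with $Y_{j+m}$, so the identity $\beta(\pi x,y)=\beta(x,\pi^{-1}y)$ gives
$$(\pi^{-1})_{k+m,\,j+m}=(\pi_{jk})^{\mathsf T}.$$
Thus (7) holds. By (11), Proposition 4.1 applies with $\Lambda=2M^2D$ and $\gamma=13M^3\eta D^2$. It yields $52M^7\eta D^4\ge1/9$. ∎

## 5. Construction of the examples

### 5.1. Finite dimension

*Proof of Theorem 1.2.* Let $\ell$ be the least odd integer with $\ell\ge N^{1/100}$, and let $n=\lfloor N/(9\ell)\rfloor$. Take the space $X$ of Proposition 3.4 with $\vartheta=1$. It has dimension $9\ell n$. Let $V=X\oplus_2H$, where $H$ is a Hilbert space of dimension $N-9\ell n$. Then
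$$d(V,V^*)\le h^{8/(\ell-1)}=1+O(N^{-1/100}\log N).$$
Here $M^7=O(N^{7/100})$ and $\eta=n^{-1/9}=O(N^{-11/100})$. Theorem 4.2 gives $\operatorname{sd}(V)\ge cN^{1/100}$ for an absolute constant $c>0$. Both assertions follow for large $N$. ∎

**Remark 5.1.** If we only ask for $d(V,V^*)\le1+\varepsilon$ with $\varepsilon$ fixed, we may take $\ell=O(\log N)$. The same proof then gives $\operatorname{sd}(V)\ge N^{1/36-o(1)}$. In the other direction, John's theorem gives $\operatorname{sd}(V)\le\sqrt N$ for every $V$. The worst case therefore grows polynomially; its exact exponent is left open.

### 5.2. Infinite dimension

*Proof of Theorem 1.1.* For each $n$ there is $\vartheta(n)>0$ such that every space of dimension at most $n$ satisfying (5) with $\vartheta\le\vartheta(n)$ is $2$-isomorphic to a Hilbert space. Indeed, (5) with $\vartheta=0$, applied to $(x,y)$ and to $(x+y,x-y)$, gives the parallelogram law. The assertion then follows from the Jordan–von Neumann theorem and compactness of the Banach–Mazur spaces. Note also that (5) passes to $\ell_2$-sums and to subspaces.

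We construct spaces $X_k$ inductively by Proposition 3.4, starting with $\vartheta_1=1/2$. Given $\vartheta_k$, choose a large $n_k$. Let $\ell_k$ be the least odd integer exceeding $(\log n_k)^2$, and put $\eta_k=n_k^{-\vartheta_k/9}$. For $n_k$ large enough,
$$n_k^{1/(\ell_k-1)}\le1+\frac1k,\qquad \ell_k^7\eta_k\le\frac1k,\qquad k\sum_{i<k}\dim X_i\le\sqrt{n_k}.\tag{12}$$
Let $X_k$ be the resulting space, and set $\vartheta_{k+1}=\min(\vartheta_k,\vartheta(n_k))$. Define
$$\mathfrak X=\Big(\bigoplus_{k\ge1}X_k\Big)_2 .$$
By Proposition 3.4 c), this is an $\ell_2$-sum of finite-dimensional spaces with a common modulus of convexity. Such a sum is uniformly convex [Day], and hence reflexive.

By (12), there are isomorphisms $T_k:X_k\to X_k^*$ with $\|T_k^{\pm1}\|\le1+1/k$. Their sum is an isomorphism $\mathfrak X\to\mathfrak X^*$. Replace the norms of $X_1,\dots,X_{k-1}$ by Euclidean norms. The resulting equivalent norm on $\mathfrak X$ makes it $(1+1/k)^2$-isomorphic to its dual. This proves (1).

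If $p$ is even, then $\mathfrak X^p$ is isomorphic to $E\oplus_2E^*$ with $E=\mathfrak X^{p/2}$, and this space is isodual.

Let $p$ be odd and $k\ge p$. All powers below are $\ell_2$-sums. Repeat each norm of the $k$-th loop $p$ times in succession. This gives a loop with parameters $(n_k,p\ell_k,\eta_k)$, whose space is
$$X_k'=X_k^{(p+1)/2}\oplus_2(X_k^*)^{(p-1)/2}.$$
Using $T_k$, we see that $\mathfrak X^p$ is $4$-isomorphic to $X_k'\oplus_2G\oplus_2H$, where
$$G=\Big(\bigoplus_{i<k}X_i^p\Big)_2,\qquad H=\Big(\bigoplus_{i>k}X_i^p\Big)_2.$$
By (12), $\dim G\le\sqrt{n_k}$. The space $H\oplus_2H^*$ satisfies (5) with $\vartheta=\vartheta_{k+1}\le\vartheta(n_k)$. Theorem 4.2 therefore applies, and gives
$$\operatorname{sd}(\mathfrak X^p)\ge\frac14\big(468\,(18p\ell_k)^7\eta_k\big)^{-1/4}\ge\frac14\Big(\frac{k}{468\,(18p)^7}\Big)^{1/4}.$$
Letting $k\to\infty$, we get $\operatorname{sd}(\mathfrak X^p)=\infty$. This proves (2). ∎

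### 5.3. Anti-automorphisms

*Proof of Corollary 1.4.* Every isomorphism $T:\mathfrak X\to\mathfrak X^*$ defines an anti-automorphism
$$\Psi(A)=T'^{-1}A^*T'$$
of $\mathcal L(\mathfrak X)$. Conversely, let $\Psi$ be a linear anti-automorphism. By reflexivity, $A\mapsto\Psi(A)^*$ is an algebra isomorphism $\mathcal L(\mathfrak X)\to\mathcal L(\mathfrak X^*)$. Eidelheit's theorem [Eid] says that such a map is conjugation by an isomorphism $T:\mathfrak X\to\mathfrak X^*$. Hence $\Psi$ has the form above, and $\Psi^2(A)=RAR^{-1}$, where $R$ is the asymmetry of $T$.

If $\Psi$ has finite order, then $R^r=cI$ for some $r\ge1$ and some scalar $c$. Equation (1) forces $c^2=1$, so the powers of $R$ are bounded. Theorem 1.3 then provides an equivalent isodual norm on $\mathfrak X$, contradicting Theorem 1.1. ∎
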